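\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[A short proof of the FSLLNs for extreme sample clouds]{A short proof of the functional strong laws for Euler characteristic processes of extreme sample clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

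\begin{document}

\begin{abstract}
Thomas and Owada proved functional strong laws of large numbers for the Euler characteristic of a random geometric complex built outside an expanding ball, for densities with a regularly varying tail and for densities with an exponentially decaying tail. We give one short proof of both laws. Only a first moment is computed. The variance is bounded for all simplex dimensions together, by observing that a point with $N$ neighbors lies in at most $2^N$ simplices. A brief additional argument covers planar densities with tail exponent $\tau=1$, which the original theorem excludes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Unbounded noise and the weak core}

The homology of a manifold can be inferred from a sample corrupted by small Gaussian noise \cite{nsw}. Noise with a heavier tail scatters points far from the manifold, where they form components and cycles of their own. Adler, Bobrowski and Weinberger \cite{abw} named this phenomenon \emph{crackle}, and limit theorems for it were developed in \cite{oa, owada2018}. For $n$ points drawn from a spherically symmetric density $f$, a natural threshold is the radius $R_n$ at which $nf(R_n)$ is of order one. The ball of this radius is known as the \emph{weak core} \cite{owada2017}. Just beyond its boundary a typical point has a number of neighbors of order one, and simplices of every dimension can occur in comparable numbers.

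\subsection{Strong laws for the Euler characteristic}

Thomas and Owada \cite{to} studied the Euler characteristic of the complex on the points outside the weak core, as a process in the connectivity parameter. They proved that, suitably normalized, it converges almost surely to an explicit function. Owada and Wei \cite{ow} then obtained strong laws for Betti numbers in the tail, using concentration inequalities for Poisson $U$-statistics. In the weak core regime, both papers leave out exponentially decaying densities with $d=2$ and $\tau=1$.

The proof in \cite{to}, the only one we know of, treats the two classes of densities separately, and most of its length goes into moment calculations. The variance is expanded as a triple series, indexed by the dimensions of two simplices and the size of their overlap, and the terms are estimated through the tail of $f$. For exponential tails, the integrals are dominated by a series constructed from a lemma of Balkema and Embrechts.

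Two observations make this work unnecessary. First, the variance does not depend on the shape of the tail in any essential way. If $nf$ is bounded outside the ball, the variance is at most a constant times the expected number of points there; see \eqref{e:var} and \eqref{e:degree}. Second, the mean requires just one limit and one bound for the ratio $f(r+a(r)\rho)/f(r)$, with a suitable scale $a(r)$. For regularly varying tails these are textbook facts, and for exponential tails both come from a single application of the mean value theorem. The two strong laws then become the same statement, and we prove it once.

\subsection{Organization of the paper}

Section \ref{s:prelim} fixes the setting. Sections \ref{s:heavy} and \ref{s:lite} state the two theorems. Sections \ref{s:tail}--\ref{s:main} prove them in the full generality of \cite{to}, and Section \ref{s:plane}, which is not needed for that purpose, adds the case $d=2$, $\tau=1$.

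Several ingredients are borrowed. From \cite{to} we keep the separation of even and odd dimensions, the use of monotonicity in the time parameter (see also \cite{to2}), and the interpolation along $\lfloor e^{m^\gamma}\rfloor$, a technique that \cite{to} credits to \cite[Chapter 3]{penrose}. The polar coordinates are those of \cite{owada2017, to}. Describing heavy and light tails by one auxiliary function is classical in extreme value theory \cite[Chapter 1]{hf}, and bounding a variance by a sum over overlapping pairs is standard for random graphs \cite{jlr}. Exponential moments of neighbor counts were used to control the Euler characteristic in \cite{krp}, for bounded densities on a cube. No result of these works is assumed below.

\section{Preliminaries}\label{s:prelim}

Let $X_1,X_2,\dots$ be i.i.d.\ points in $\R^d$, $d\ge2$, with a spherically symmetric density $f$, and put $\X_n=\{X_1,\dots,X_n\}$. We write $f(r)$ for the value of $f$ at distance $r$ from the origin, $B(0,r)$ for the open ball, and $\omega_d$ for the volume of $B(0,1)$. The surface measure $\nu$ on $S^{d-1}$ has total mass $d\omega_d$.

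Let $h$ be a measurable $\{0,1\}$-valued function of non-empty finite subsets of $\R^d$. Set $h_t(\X)=h(t^{-1}\X)$ for $t>0$, and $h_0(\X)=\one\{|\X|=1\}$. The hypotheses of \cite{to} are as follows.
\begin{description}
\item[H1] $h(\X)\le h(\Y)$ if $\Y\subset\X$.
\item[H2] $h(\X+y)=h(\X)$ for all $y\in\R^d$.
\item[H3] For some $c>0$, $h(\X)=0$ if $\diam(\X)>c$.
\item[H4] $h_t(\X)$ is non-decreasing and right continuous in $t\ge0$.
\end{description}
The non-empty sets $\Y\subset\X$ with $h_t(\Y)=1$ form a simplicial complex $\K(\X,t)$, in which $\Y$ has dimension $|\Y|-1$. The Vietoris--Rips and \v{C}ech complexes are of this form. Throughout, $(R_n)$ is a deterministic sequence, not necessarily monotone, with
\begin{equation}\label{e:regime}
R_n\to\infty, \qquad nf(R_n)\to\xi\in(0,\infty).
\end{equation}
If $S_{k,n}(t)$ is the number of $k$-simplices of $\K(\X_n\setminus B(0,R_n),t)$, the \emph{Euler characteristic process} is
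\[
\chi_n(t)=\sum_{k=0}^\infty(-1)^kS_{k,n}(t), \qquad t\ge0.
\]
Convergence in $D[0,\infty)$ means uniform convergence on every interval $[0,T]$. This is the sense in which \cite{to} uses the uniform topology (see Proposition 5.1 there), and Example \ref{ex:graph} shows that it cannot be strengthened to uniformity on $[0,\infty)$.

Let $\RV_\beta$ be the class of measurable, eventually positive functions $G$ with $G(\lambda r)/G(r)\to\lambda^\beta$ as $r\to\infty$, for each $\lambda>0$. We use four standard facts about $G\in\RV_\beta$ \cite[Theorems 1.5.2, 1.5.6, 1.5.12 and 1.7.2]{bgt}.
\begin{description}
\item[R1] The convergence is locally uniform in $\lambda$. In particular, $G(r')\sim G(r)$ if $r'\sim r\to\infty$.
\item[R2] For $\eta>0$, we have $\frac12\lambda^{\beta-\eta}\le G(\lambda r)/G(r)\le2\lambda^{\beta+\eta}$ for all large $r$ and all $\lambda\ge1$.
\item[R3] If $\beta>0$, there is $G^*\in\RV_{1/\beta}$ with $G^*(G(r))\sim r$.
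\item[R4] If $\beta>0$ and $G$ has an eventually monotone derivative, then $rG'(r)/G(r)\to\beta$.
\end{description}

\section{Regularly varying tail case}\label{s:heavy}

The first result is Theorem 3.1 of \cite{to}. We abbreviate $\y=(y_1,\dots,y_k)$. When $k=0$, the integral in $\y$ is omitted and $h_t(0,\y)=1$.

\begin{theorem}\label{t:heavy}
Let $f\in\RV_{-\alpha}$ with $\alpha>d$, and assume \eqref{e:regime}. Then
\[
\frac{\chi_n}{R_n^d}\to\sum_{k=0}^\infty(-1)^ks_k \quad\text{a.s.\ in } D[0,\infty),
\]
where the series converges absolutely for every $t\ge0$ and
\begin{equation}\label{e:sk.heavy}
s_k(t)=\frac{d\omega_d\,\xi^{k+1}}{(k+1)!\,\big(\alpha(k+1)-d\big)}\int_{(\R^d)^k}h_t(0,\y)\dd\y .
\end{equation}
\end{theorem}

\begin{example}\label{ex:graph}
For $h(\X)=\one\{|\X|\le2,\ \diam(\X)\le1\}$ the complex is a geometric graph, and the limit is
\[
\frac{d\omega_d\,\xi}{\alpha-d}-\frac{d\omega_d^2\,\xi^2}{2(2\alpha-d)}\,t^d .
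\]
This is unbounded in $t$, whereas each $\chi_n$ is bounded. Hence the convergence is not uniform on $[0,\infty)$.
\end{example}

\section{Exponentially decaying tail case}\label{s:lite}

Suppose now that
\begin{equation}\label{e:exp}
f(x)=Ce^{-\psi(\|x\|)},
\end{equation}
where $\psi:[0,\infty)\to[0,\infty)$ belongs to $\RV_\tau$ for some $\tau\in(0,1]$, and $\psi'$ exists on $(0,\infty)$, is positive, and is eventually non-increasing. The function $a=1/\psi'$ is then positive and eventually non-decreasing, so it has a limit $\zeta\in(0,\infty]$. We read $\zeta^{-1}=0$ if $\zeta=\infty$. For $(d,\tau)\ne(2,1)$ and twice differentiable $\psi$, the next result is Theorem 4.1 of \cite{to}.

\begin{theorem}\label{t:lite}
Let $f$ be as in \eqref{e:exp}, and assume \eqref{e:regime}. Then
\[
\frac{\chi_n}{a(R_n)R_n^{d-1}}\to\sum_{k=0}^\infty(-1)^ks_k \quad\text{a.s.\ in } D[0,\infty),
\]
where the series converges absolutely for every $t\ge0$ and
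\begin{align}
s_k(t)=\frac{\xi^{k+1}}{(k+1)!}\int_0^\infty\!\!\int_{S^{d-1}}\!\int_{(\R^d)^k}&h_t(0,\y)\,e^{-(k+1)\rho-\zeta^{-1}\sum_{i=1}^k\langle\theta,y_i\rangle}\label{e:sk.lite}\\
&\times\prod_{i=1}^k\one\big\{\rho+\zeta^{-1}\langle\theta,y_i\rangle\ge0\big\}\dd\y\dd\nu(\theta)\dd\rho .\notag
\end{align}
\end{theorem}

\begin{example}
The density $f(x)=e^{-\|x\|}/(2\pi)$ on $\R^2$ is not covered by \cite{to}. With $R_n=\log(n/(2\pi))$, Theorem \ref{t:lite} shows that $\chi_n/\log n$ converges a.s.\ to the function given by \eqref{e:sk.lite} with $\xi=\zeta=1$.
\end{example}

\section{Proofs of main theorems}\label{s:proof}

We treat the two theorems together, using the following notation.
\[
\begin{array}{l|ccccc}
 & a(r) & \zeta=\lim a(r) & \kappa & \phi(\rho),\ \rho\ge0 & p_*\\ \hline
\text{Theorem \ref{t:heavy}} & r & \infty & 1 & (1+\rho)^{-\alpha} & \infty\\
\text{Theorem \ref{t:lite}} & 1/\psi'(r) & \text{in }(0,\infty] & 0 & e^{-\rho} & (d-\tau)/\tau
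\end{array}
\]
Put $\phi(\rho)=0$ for $\rho<0$, and $b(r)=a(r)r^{d-1}$. In both theorems the normalization is $b_n:=b(R_n)$, and, with $y_0=0$,
\begin{equation}\label{e:sk}
s_k(t)=\frac{\xi^{k+1}}{(k+1)!}\int_0^\infty\!\!\int_{S^{d-1}}\!\int_{(\R^d)^k}h_t(0,\y)\,(1+\kappa\rho)^{d-1}\prod_{i=0}^k\phi\big(\rho+\zeta^{-1}\langle\theta,y_i\rangle\big)\dd\y\dd\nu(\theta)\dd\rho .
\end{equation}
Indeed, \eqref{e:sk} is \eqref{e:sk.lite} in the second case. In the first it reduces to \eqref{e:sk.heavy}, because $\int_0^\infty(1+\rho)^{d-1-\alpha(k+1)}\dd\rho=1/(\alpha(k+1)-d)$.

\subsection{The tail of the density}\label{s:tail}

The two cases are distinguished only in the proof of the following lemma.

\begin{lemma}\label{l:tail}
$(i)$ As $r\to\infty$, we have $a(r)/r\to\kappa$, and $f(r+a(r)\rho)/f(r)\to\phi(\rho)$ locally uniformly in $\rho\ge0$. There are $A,\delta>0$ such that the latter ratio is at most $A(1+\rho)^{-d-\delta}$ for all large $r$ and all $\rho\ge0$.

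$(ii)$ If $\ell\sim n\to\infty$, then $b_\ell\sim b_n$. If $0<p<p_*$, then $b_n\ge(\log n)^p$ for all large $n$.
\end{lemma}

\begin{proof}
$(i)$ For $f\in\RV_{-\alpha}$ this is (R1) and (R2), with $\lambda=1+\rho$ and $\eta=\delta=(\alpha-d)/2$. In the exponential case, (R4) gives $a(r)\sim r/(\tau\psi(r))$, so $a\in\RV_{1-\tau}$ and $a(r)/r\to0$. By the mean value theorem,
\[
\frac{f(r+a(r)\rho)}{f(r)}=\exp\Big\{-\rho\,\frac{a(r)}{a(z)}\Big\}\qquad\text{for some } z\in[r,r+a(r)\rho].
\]
For bounded $\rho$ we have $z\sim r$, so (R1) yields the limit $e^{-\rho}$. For arbitrary $\rho$ and large $r$ we have $1\le z/r\le1+\rho$, so (R2) bounds the ratio by $\exp\{-\frac12\rho(1+\rho)^{\tau/2-1}\}$. This decays faster than any power of $\rho$.

$(ii)$ By \eqref{e:regime}, $1/f(R_n)\sim n/\xi$ in the first case and $\psi(R_n)\sim\log n$ in the second. Inverting with (R3) and using (R1), we get $b_n\sim G(n)$ with $G\in\RV_{d/\alpha}$ in the first case, and $b_n\sim G(\log n)$ with $G\in\RV_{(d-\tau)/\tau}$ in the second. The two claims now follow from (R1) and (R2).
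\end{proof}

\subsection{Mean and variance}\label{s:moments}

Fix a set $J\subset\{0,1,2,\dots\}$ of dimensions. Let $W_t(n,r)$ be the number of simplices of $\K(\X_n\setminus B(0,r),t)$ with dimension in $J$, and put $K(t)=\sum_{k\in J}s_k(t)$. Note that $W_t(n,r)$ is non-decreasing in $n$ and $t$, and non-increasing in $r$.

\begin{lemma}\label{l:moments}
The function $K$ is finite, non-decreasing and continuous. If $t\ge0$ is fixed and $n,r\to\infty$ along any sequence with $nf(r)\to\xi$, then $W=W_t(n,r)$ satisfies
\[
\E W/b(r)\to K(t) \qquad\text{and}\qquad \Var(W)=O\big(b(r)\big).
\]
\end{lemma}

\begin{proof}
Let $g(x)=nf(x)\one\{\|x\|\ge r\}$ and $M=2\xi A$. By Lemma \ref{l:tail}, eventually $a(r)\le r$ and
\begin{equation}\label{e:g}
g(x)\le M(1+\rho)^{-d-\delta}\qquad\text{whenever } \|x\|=r+a(r)\rho,\ \rho\ge0 .
\end{equation}
In particular $g\le M$ everywhere. Put $\Lambda=M\omega_d(ct)^d$.

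\emph{The mean.} By (H2),
\[
\E W=\sum_{k\in J}\binom{n}{k+1}n^{-k-1}\int_{\R^d}\int_{(\R^d)^k}h_t(0,\y)\prod_{i=0}^kg(x+y_i)\dd\y\dd x .
\]
The coefficient is at most $1/(k+1)!$ and converges to this value. Substitute $x=(r+a(r)\rho)\theta$ with $\rho\ge0$, so that $\mathrm{d}x=b(r)(1+\rho a(r)/r)^{d-1}\dd\nu(\theta)\dd\rho$. Since $\|x+y\|=\|x\|+\langle\theta,y\rangle+o(1)$ for fixed $y$,
\[
\frac{\|x+y\|-r}{a(r)}\to\rho+\zeta^{-1}\langle\theta,y\rangle .
\]
Lemma \ref{l:tail} therefore gives $g(x+y)\to\xi\,\phi(\rho+\zeta^{-1}\langle\theta,y\rangle)$, except possibly on the null set where the argument of $\phi$ vanishes. Thus the integrand in the $k$th term of $\E W/b(r)$, coefficient included, converges a.e.\ to that of \eqref{e:sk}. Using \eqref{e:g} for $i=0$ and $g\le M$ for $i\ge1$, we see that it is bounded by
\begin{equation}\label{e:dom}
\frac{M^{k+1}}{(k+1)!}\,(1+\rho)^{-1-\delta}\,h_t(0,\y).
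\end{equation}
By scaling and (H3), $\int h_t(0,\y)\dd\y=v_kt^{dk}$ with $v_k\le(\omega_dc^d)^k$. Hence \eqref{e:dom} has integral at most $(d\omega_dM/\delta)\Lambda^k/k!$, which is summable in $k$. Dominated convergence gives $\E W/b(r)\to K(t)<\infty$.

The limiting integrand also obeys \eqref{e:dom}. So, by (H4), for $0\le t'\le t$,
\[
0\le K(t)-K(t')\le\frac{d\omega_dM}{\delta}\sum_{k\ge1}\frac{(M\omega_dc^d)^k}{k!}\big(t^{dk}-t'^{\,dk}\big),
\]
and $K$ is continuous.

\emph{The variance.} For non-empty $I\subset\{1,\dots,n\}$, let $\eta_I$ be the indicator that $\{X_i:i\in I\}$ is counted in $W$. Let $D_i=\sum_{I\ni i}\eta_I$ be the number of counted simplices containing $X_i$. Disjoint index sets give independent indicators, so
\begin{equation}\label{e:var}
\Var(W)\le\sum_{I\cap I'\ne\emptyset}\E[\eta_I\eta_{I'}]\le\sum_{i=1}^n\E[D_i^2].
\end{equation}
Let $N_i$ be the number of other points of $\X_n\setminus B(0,r)$ within distance $ct$ of $X_i$. By (H3), $D_i\le2^{N_i}\one\{\|X_i\|\ge r\}$. Given $X_i$, the variable $N_i$ is binomial with parameters $n-1$ and $q$, where $nq\le\Lambda$ because $g\le M$. Consequently
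\begin{equation}\label{e:degree}
\E[4^{N_i}\mid X_i]=(1+3q)^{n-1}\le e^{3\Lambda},\qquad\text{and}\qquad \Var(W)\le e^{3\Lambda}\mu,
\end{equation}
where $\mu=n\P(\|X_1\|\ge r)$. Finally, $\mu$ is the mean for $J=\{0\}$, so $\mu=O(b(r))$.
\end{proof}

\subsection{Proof of Theorems \ref{t:heavy} and \ref{t:lite}}\label{s:main}

Here we assume $p_*>1$, which excludes only the exponential case with $(d,\tau)=(2,1)$. It suffices to prove that
\begin{equation}\label{e:goal}
F_n(t):=W_t(n,R_n)/b_n\to K(t)\quad\text{a.s.\ in } D[0,\infty),
\end{equation}
since we may then take $J$ to be the even and the odd integers in turn, and subtract.

Choose $p<p_*$ and $\gamma\in(0,1)$ with $\gamma p>1$. Let $u_m=\lfloor e^{m^\gamma}\rfloor$, so that $u_{m+1}\sim u_m$. Let $r_m^-$ and $r_m^+$ be the smallest and largest values of $R_n$ in the block $u_m\le n\le u_{m+1}$. For $n$ in this block,
\begin{equation}\label{e:sandwich}
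W_t(u_m,r_m^+)\le W_t(n,R_n)\le W_t(u_{m+1},r_m^-).
\end{equation}
Each of $r_m^\pm$ equals $R_\ell$ for some $\ell\sim u_m$. Hence Lemma \ref{l:moments} applies to both $(u_m,r_m^+)$ and $(u_{m+1},r_m^-)$, and $b(r_m^\pm)\sim b_{u_m}$ by Lemma \ref{l:tail}. If $Z_m$ is either outer term of \eqref{e:sandwich}, we obtain $\E Z_m/b_{u_m}\to K(t)$ and, for every $\epsilon>0$,
\begin{equation}\label{e:cheb}
\P\big(|Z_m-\E Z_m|>\epsilon b_{u_m}\big)=O(1/b_{u_m})=O(m^{-\gamma p})
\end{equation}
by Chebyshev's inequality. The Borel--Cantelli lemma gives $Z_m/b_{u_m}\to K(t)$ a.s. Since $b_n\sim b_{u_m}$ uniformly over the block, \eqref{e:sandwich} shows that $F_n(t)\to K(t)$ a.s.

Almost surely, this holds for all rational $t\ge0$ at once. For rationals $0=t_0<\dots<t_L=T$, the monotonicity of $F_n$ and $K$ gives
\[
\sup_{0\le t\le T}|F_n(t)-K(t)|\le\max_j|F_n(t_j)-K(t_j)|+\max_j\big(K(t_j)-K(t_{j-1})\big).
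\]
Letting $n\to\infty$ and then refining the partition proves \eqref{e:goal}, because $K$ is continuous. \qed

\subsection{The case $d=2$, $\tau=1$}\label{s:plane}

Now $p_*=1$. We show that, in the setting of Lemma \ref{l:moments},
\begin{equation}\label{e:fourth}
\E\big[(W-\E W)^4\big]=O\big(b(r)^2\big).
\end{equation}
The bound in \eqref{e:cheb} then improves to $O(m^{-2\gamma p})$, and the proof in Section \ref{s:main} applies with $p=\gamma=3/4$.

The Efron--Stein inequality \cite[Theorem 3.1]{blm} states that $\Var(Q)\le\sum_i\E[(Q-Q_i)^2]$ whenever $Q,Q_1,\dots,Q_n$ are square integrable functions of independent $X_1,\dots,X_n$ and $Q_i$ does not depend on $X_i$. Higher moment versions are developed in \cite{bblm}; the one we need follows directly. Put $Y=W-\E W$ and $V=\sum_iD_i^2$, and take $Q=Y^2$, $Q_i=(Y-D_i)^2$. Then
\[
\sum_i(Q-Q_i)^2\le8Y^2V+2V^2\le\tfrac12Y^4+34V^2 .
\]
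As $\E Y^2\le\E V$ by \eqref{e:var}, we get $\E Y^4=\Var(Y^2)+(\E Y^2)^2\le\frac12\E Y^4+35\,\E V^2$. Since $Y$ is bounded, $\E Y^4\le70\,\E V^2$.

To bound $\E V^2$, condition on $X_i$ and $X_j$, allowing $i=j$. The number $N$ of remaining points of $\X_n\setminus B(0,r)$ within distance $ct$ of $X_i$ or $X_j$ is binomial with mean at most $2\Lambda$, and
\[
D_i^2D_j^2\le16^{N+1}\one\{\|X_i\|\ge r,\ \|X_j\|\ge r\}.
\]
Summing over $i$ and $j$ gives $\E V^2\le16e^{30\Lambda}(\mu+\mu^2)$. Since $\mu=O(b(r))$ and $b(r)\to\infty$, this proves \eqref{e:fourth}. \qed

\end{document}
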